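\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hp}{\widehat{\mathbb{P}}}
\newcommand{\he}{\widehat{\mathbb{E}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{\bf A short proof of the convergence of the heavy range\\ for slow biased walks on Galton--Watson trees}
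\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the randomly biased walk on a Galton--Watson tree in the slow regime, X.~Chen showed that the number of edges crossed at least $n^\theta$ times in $n$ excursions, divided by $n^{1-\theta}$, converges in probability to $\Lambda(\theta)D_\infty$, where $D_\infty$ is the limit of the derivative martingale. We give a short proof based on the Green function of a single Markov chain. It needs fewer moments, covers all thresholds $1\ll k_n\ll n$, and shows that $\Lambda(\theta)=2/\sigma^2$ for every $\theta$. The potential must be non-arithmetic: we prove that the convergence fails otherwise.
\end{abstract}

\section{Introduction}\label{intro}

Consider a Galton--Watson tree $\T$ with root $\rho$, in which every vertex $x\neq\rho$ carries a weight $A_x>0$. We write $x^*$ for the parent of $x$, $|x|$ for its generation, $N_x$ for its number of children, and $y\le x$ if $y$ lies on the path from $\rho$ to $x$. The families of weights of the children of the different vertices are independent copies of one random vector $(A_1,\dots,A_N)$. An extra vertex $\rho^*$ serves as the parent of the root.

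In this environment, the walk $(X_j)_{j\ge0}$ starts at $\rho$. From $x\in\T$ it moves to $x^*$ with probability proportional to $1$, and to a child $y$ of $x$ with probability proportional to $A_y$. From $\rho^*$ it moves to $\rho$. The law of the environment is $\P$ and the annealed law is $\p$. Conditioning them on the survival of $\T$ gives $\P^*$ and $\p^*$.

The potential $V(x):=-\sum_{\rho<y\le x}\log A_y$ is a branching random walk, with additive and derivative martingales
\[
W_m:=\sum_{|x|=m}e^{-V(x)},\qquad D_m:=\sum_{|x|=m}V(x)e^{-V(x)}.
\]
Our standing assumptions are that
\begin{equation}\label{boundary}
\E[N]>1,\qquad \E[W_1]=1,\qquad \E[D_1]=0,
\end{equation}
which is the boundary case, and that
\begin{equation}\label{moments}
\E[N^2]+\E[W_1^2]<\infty .
\end{equation}
Define the law of a real random variable $\xi$ by $\E[f(\xi)]=\E[\sum_{|x|=1}e^{-V(x)}f(V(x))]$. Then
\[
\E[\xi]=0,\qquad \E[e^{\xi}]=\E[N]\in(1,\infty),\qquad \E[e^{-\xi}]\le \E[W_1^2]<\infty,
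\]
so that $\sigma^2:=\E[\xi^2]\in(0,\infty)$. The potential is called \emph{arithmetic} if $\xi\in d\Z$ a.s.\ for some $d>0$. The largest such $d$ is its span.

Under these assumptions the walk is recurrent \cite{LP92}, and
\begin{equation}\label{martingales}
W_m\to0\quad\text{and}\quad D_m\to D_\infty\in[0,\infty)\quad\P\text{-a.s.},\qquad D_\infty>0\quad \P^*\text{-a.s.}
\end{equation}
See \cite{Lyo97} for $W_m$ and \cite{BK04,Aid13,Che15} for $D_m$. The result on $D_m$ requires \eqref{boundary}, $\sigma^2<\infty$ and $\E[W_1\log_+^2W_1+\widetilde W\log_+\widetilde W]<\infty$, where $\widetilde W:=\sum_{|x|=1}V(x)_+e^{-V(x)}$. The last condition follows from \eqref{moments}, since $\widetilde W\le N$.

This is the slow regime of the walk. Under suitable moment conditions, its maximal distance to the root in $n$ steps is of order $(\log n)^3$ \cite{HS07,FHS12}, and its distance at time $n$ is of order $(\log n)^2$ \cite{HS16}. The number of visited vertices was determined in \cite{AC18}.

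Let $\overline L_x(t):=\sum_{j=1}^t\ind{X_{j-1}=x^*,\,X_j=x}$ be the local time of the edge $(x^*,x)$, and let $\tau_n$ be the time of the $n$-th step from $\rho^*$ to $\rho$, with $\tau_0:=0$. The heavy range with threshold $k$ is
\[
R^{\geqslant k}(\tau_n):=\#\{x\in\T:\ \overline L_x(\tau_n)\ge k\}.
\]
Andreoletti and Diel \cite{AD20} introduced it and proved that $R^{\geqslant n^\theta}(\tau_n)=n^{1-\theta+o(1)}$ in probability. Andreoletti and Kagan \cite{AK24} obtained logarithmic asymptotics for more general ranges. The sharp result is due to Chen \cite[Theorem 1.1]{Che20}: $n^{\theta-1}R^{\geqslant n^\theta}(\tau_n)$ converges in probability to $\Lambda(\theta)D_\infty$, where $\Lambda(\theta)$ is a sum of two integrals of Brownian functionals. That proof conditions on the environment and separates the vertices visited in one excursion from those visited in several. It then relies on Seneta--Heyde type theorems and on local estimates for random walks under several constraints. We give a different and much shorter proof, of the following statement.

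\begin{theo}\label{main}
Assume \eqref{boundary} and \eqref{moments}, and that the potential is not arithmetic. If $k_n\to\infty$ and $k_n/n\to0$, then
\[
\frac{k_n}{n}\,R^{\geqslant k_n}(\tau_n)\xrightarrow[n\to\infty]{\text{in }\p^*}\frac{2}{\sigma^2}\,D_\infty .
\]
In particular, $n^{\theta-1}R^{\geqslant n^\theta}(\tau_n)\to 2\sigma^{-2}D_\infty$ in $\p^*$-probability for every $\theta\in(0,1)$.
\end{theo}

\begin{rem}
The moment assumptions of \cite{Che20} imply \eqref{moments}. The non-arithmetic condition is not written in the statement given there, but it is implicit in the local limit theorem used in its proof. It excludes no case in which that statement is true: for every arithmetic potential and every $\theta\in(0,1)$, the convergence fails (Appendix~\ref{A1}). In Appendix~\ref{A2} we evaluate the integrals defining $\Lambda(\theta)$ and find $2/\sigma^2$. The proof of Theorem~\ref{main} does not use the appendix.
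\end{rem}

\subsection{Sketch of proofs and organisation of the paper}

We work under the annealed law, where the edge local times form a multi-type Galton--Watson tree. For $i\ge0$, the notation $\p_i$, $\e_i$ indicates that $L_x$ stands for $\overline L_x(\tau_i)$, so that the root has type $L_\rho=i$. We cut the tree wherever the type exceeds $n$, and count the heavy vertices that remain:
\[
\T_n:=\{x\in\T:\ 1\le L_y\le n\text{ for all }y\le x\},\qquad Y_n:=\frac{k_n}{n}\sum_{x\in\T_n}\ind{L_x\ge k_n}.
\]
The theorem follows from two estimates on $Y_n$. Throughout, $k_n\to\infty$ and $k_n/n\to0$. The letters $c,C$ denote positive constants that depend only on the law of the environment and may differ at each occurrence.

\begin{prop}\label{first}
For $1\le i\le n$ we have $\e_i[Y_n]=\frac in\,h_n(i)\,\lambda_n(i)$, where
\[
0\le h_n(i)-\log\frac ni\le C,\qquad 0\le\lambda_n(i)\le C .
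\]
If the potential is not arithmetic, then $\lambda_n(i_n)\to2/\sigma^2$ whenever $i_n\le n$ and $i_n/k_n\to\infty$.
\end{prop}

\begin{prop}\label{second}
For $1\le i\le n$ we have $\e_i[Y_n^2]\le C\,i/n$.
\end{prop}

At time $\tau_n$, a vertex $u$ of a fixed generation $m$ has type close to $ne^{-V(u)}$. So the subtrees of generation $m$ contribute a total mean $2\sigma^{-2}D_m+O(W_m)$ and a total variance $O(W_m)$. The probability that any of them is cut is also $O(W_m)$, and $W_m\to0$.

Both propositions reduce to estimates on a Markov chain $Z$, whose logarithm behaves like a centred random walk reflected at $0$ and killed above $\log n$. Started at distance $h$ from the barrier, such a walk spends a mean time close to $2h/\sigma^2$ per unit length at all levels far below its starting point. This is why the limit does not depend on $\theta$.

Several ingredients come from earlier work. The multi-type tree and its many-to-one chain are taken from A\"id\'ekon and de Raph\'elis \cite{AdR17}, following an idea of Kesten, Kozlov and Spitzer \cite{KKS75}. They were used in \cite{CdR20} for large local times in the diffusive and sub-diffusive regimes. Imposing a barrier only after a fixed generation is a device of Boutaud and Maillard \cite{BM19}, also used in \cite{Che20}. The closest overall scheme is that of A\"id\'ekon, Da Silva and Hu \cite{ADH24} for the volume of loop-$O(2)$ quadrangulations. It combines a barrier on the types, the Green function of a spine chain and a truncated second moment. Identifying vague limits of a Green measure by the Choquet--Deny theorem is the method of Feller's proof of the renewal theorem \cite[Chapter XI]{Fel71}, extended to Markov chains in \cite{Kor08,DKW19}. What we add is the application to the slow heavy range, where the estimates on $Z$ reduce to Dynkin's formula for $\sqrt z$ and for $(\log z-a)_+$. The latter is a discrete form of Tanaka's formula.

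Section~\ref{prelim} introduces the chain. Propositions~\ref{first} and~\ref{second} are proved in Sections~\ref{secfirst} and~\ref{secsecond}, and Theorem~\ref{main} in Section~\ref{secmain}.

\section{Preliminary results}\label{prelim}

Apart from recurrence and \eqref{martingales}, the only non-elementary result we need is the Choquet--Deny theorem; see \cite[Section XI.9]{Fel71}.

\begin{fact}\label{CD}
Let $\Phi:\R\to\R$ be bounded and continuous, with $\Phi(r)=\E[\Phi(r-\xi)]$ for all $r$. Then $\Phi$ is constant if $\xi$ is not arithmetic, and $d$-periodic if $\xi$ has span $d$.
\end{fact}

\subsection{The tree of edge local times}

Let $\G_m:=\sigma((x,V(x),L_x):|x|\le m)$. Let $\Gamma_i$ denote a sum of $i$ independent exponential variables of mean one, independent of the environment. The next lemma is essentially contained in \cite{AdR17}.

\begin{lem}\label{tree}
\begin{itemize}
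\item[(i)] Given $\G_m$, the marked subtrees $(L_x)_{x\ge u}$, $|u|=m$, are independent, with respective laws $\p_{L_u}$.
\item[(ii)] Under $\p_i$, the variables $L_x$, $|x|=1$, can be realised as conditionally independent Poisson variables with means $A_x\Gamma_i$, given the environment and $\Gamma_i$.
\item[(iii)] Almost surely, $\overline L_x(\tau_n)/n\to e^{-V(x)}$ for every $x\in\T$.
\end{itemize}
\end{lem}

\begin{proof}
Equip each vertex $u$ with independent Poisson clocks: one of rate $1$ for its parent, and one of rate $A_v$ for each child $v$. Construct the walk by letting its successive departures from $u$ follow the order in which these clocks ring. By time $\tau_i$ the walk has stepped $L_u$ times from $u$ to $u^*$, and its last departure from $u$, if any, was such a step. Hence $L_v$ is the number of rings of the clock for $v$ before the $L_u$-th ring of the clock for $u^*$. This gives (ii). It also gives (i), because the offspring weights and clocks of different vertices are i.i.d. Finally, (iii) follows by induction on $|x|$ from the law of large numbers for Poisson processes.
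\end{proof}

Under $\p_i$, the sum $\sum_{|x|=1}L_x$ is conditionally Poisson with mean $W_1\Gamma_i$. Therefore $(\sum_{|x|=m}L_x)_{m\ge0}$ is a $(\G_m)$-martingale, and
\begin{equation}\label{square}
\e_i\Big[\Big(\sum_{|x|=1}L_x\Big)^2\Big]=i+i(i+1)\E[W_1^2]\le Ci^2 .
\end{equation}

\subsection{Many-to-One Lemma}

Under $\hp_z$, let $(Z_j)_{j\ge0}$ be the Markov chain on $\{1,2,\dots\}$ that starts at $z$ and has transitions
\begin{equation}\label{chain}
Z_1=1+\Poi\big(e^{-\xi}\,\Gamma_{z+1}\big).
\end{equation}
Here $\xi$ and $\Gamma_{z+1}$ are independent, and $\Poi(t)$ is conditionally Poisson with mean $t$. Let
\[
T:=\inf\{j\ge0:Z_j>n\}.
\]

\begin{lem}[Many-to-One]\label{mto}
For $1\le i\le n$ and any function $f\ge0$,
\[
\e_i\Big[\sum_{x\in\T_n}L_xf(L_x)\Big]=i\,\he_i\Big[\sum_{j<T}f(Z_j)\Big].
\]
\end{lem}

\begin{proof}
Size-biasing turns $\Poi(t)$ into $1+\Poi(t)$, and $\Gamma_i$ into $\Gamma_{i+1}$. So, by Lemma~\ref{tree}(ii),
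\[
\e_i\Big[\sum_{|x|=1}L_xf(L_x)\Big]=i\,\e\Big[\sum_{|x|=1}A_x\,f\big(1+\Poi(A_x\Gamma_{i+1})\big)\Big]=i\,\he_i[f(Z_1)].
\]
By Lemma~\ref{tree}(i) and induction, generation $j$ of $\T_n$ contributes $i\,\he_i[f(Z_j);\,j<T]$. Now sum over $j$.
\end{proof}

\subsection{Estimates on the chain}

\begin{lem}\label{step}
In \eqref{chain}, put $\eta:=\log(Z_1/z)$ and $\zeta:=\eta+\xi$. There is $\delta>0$ such that, for all $z\ge1$,
\[
\he_z[e^{\eta}]\le C,\qquad \he_z[\eta]\ge0,\qquad \he_z|\zeta|\le Cz^{-1/2},\qquad \hp_z(\eta\ge2\delta)\ge\delta .
\]
\end{lem}

\begin{proof}
The mean of $1/(1+\Poi(t))$ is $(1-e^{-t})/t\le1/t$, and the mean of $1/\Gamma_{z+1}$ is $1/z$. Hence
\[
\he_z[Z_1\mid\xi]=1+(z+1)e^{-\xi},\qquad \he_z[1/Z_1\mid\xi]\le e^{\xi}/z .
\]
This gives the first claim, as well as $\he_z[e^{\zeta}]=1+(1+\E[N])/z$ and $\he_z[e^{-\zeta}]\le1$. By Jensen's inequality, $\he_z[\eta]=\he_z[\zeta]\ge0$. Since $\zeta^2\le e^\zeta+e^{-\zeta}-2$, we get $\he_z[\zeta^2]\le C/z$, which implies the third claim.

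Choose $\delta>0$ with $\P(-\xi\ge3\delta)\ge2\delta$. The third claim then gives the fourth for all large $z$. For each of the finitely many other $z$, the variable $Z_1$ is unbounded, so it suffices to decrease $\delta$.
\end{proof}

From each of the states $1,\dots,n$ the chain can exceed $n$ in one step, so $\he_i[T]<\infty$. Write $\Delta f(z):=\he_z[f(Z_1)]-f(z)$. For $f(z)=O(z)$, summing the increments of $f(Z_j)$ gives Dynkin's formula
\begin{equation}\label{dynkin}
\he_i\Big[\sum_{j<T}\Delta f(Z_j)\Big]=\he_i[f(Z_T)]-f(i).
\end{equation}
The same holds with any smaller stopping time in place of $T$. We define
\[
h_n(i):=\he_i[\log(Z_T/i)]>0,\qquad 1\le i\le n .
\]

\begin{lem}\label{overshoot}
For $1\le i\le n$,
\[
\he_i\Big[\sum_{j<T}\sqrt{Z_j/n}\Big]\le C\qquad\text{and}\qquad 0\le h_n(i)-\log\frac ni\le C .
\]
\end{lem}

\begin{proof}
Call the first expectation $\Sigma$; it is finite. The function $e^t-1-t$ is non-negative, and is at least $\delta^2/2$ for $t\ge\delta$. So Lemma~\ref{step} gives $\he_z[e^{\eta/2}]\ge1+\delta^3/2$, and \eqref{dynkin} with $f(z)=\sqrt{z/n}$ yields
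\[
\tfrac12\delta^3\,\Sigma\le\he_i\big[\sqrt{Z_T/n}\big]\le\big(\he_i[Z_T/n]\big)^{1/2}.
\]
On the other hand, since $\he_z[Z_1]\le Cz$ and $Z_j\le n$ for $j<T$,
\[
\he_i[Z_T/n]\le\he_i\Big[\sum_{j<T}Z_{j+1}/n\Big]\le C\,\he_i\Big[\sum_{j<T}Z_j/n\Big]\le C\,\Sigma .
\]
Thus $\Sigma\le C\sqrt\Sigma$, so $\Sigma$ and $\he_i[Z_T/n]$ are bounded by a constant. Jensen's inequality then gives $0\le\he_i[\log(Z_T/n)]\le C$.
\end{proof}

\section{Proof of Proposition \ref{first}}\label{secfirst}

Consider the normalised Green measure of $\log Z$, seen from the level $\log k_n$:
\[
\mu_{n,i}(B):=\frac1{h_n(i)}\,\he_i\Big[\sum_{j<T}\ind{\log(Z_j/k_n)\in B}\Big],\qquad B\subset\R .
\]
Lemma~\ref{mto} with $f(z)=(k_n/z)\ind{z\ge k_n}$ gives $\e_i[Y_n]=\frac in h_n(i)\lambda_n(i)$, where
\[
\lambda_n(i):=\int_{[0,\infty)}e^{-s}\,\mu_{n,i}(\dd s).
\]
The bounds on $h_n(i)$ are in Lemma~\ref{overshoot}, so it remains to study $\lambda_n(i)$.

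\medskip\noindent\textbf{Step 1: a uniform bound.}
For $a\in\R$, let $f_a(z):=(\log z-a)_+$. As $Z_T>i$, formula \eqref{dynkin} gives
\begin{equation}\label{tanaka}
\he_i\Big[\sum_{j<T}\Delta f_a(Z_j)\Big]\le h_n(i),\qquad\text{with equality if }a\le\log i .
\end{equation}
With $w=\log z-a$, we have $\Delta f_a(z)=\he_z[(w+\eta)_+]-w_+$. By Lemma~\ref{step} and Jensen's inequality, this is always non-negative, and it is at least $\delta^2$ when $w\in[-\delta,0]$. So $\mu_{n,i}$ gives mass at most $\delta^{-2}$ to every interval of length $\delta$. Hence
\begin{equation}\label{bounded}
\mu_{n,i}([t,t+1])\le C\qquad\text{for all }t\in\R\text{ and }1\le i\le n,
\end{equation}
and in particular $\lambda_n(i)\le C$.

\medskip\noindent\textbf{Step 2: an equation for the limit points.}
Let $i_n\le n$ with $i_n/k_n\to\infty$. By \eqref{bounded}, the sequence $(\mu_{n,i_n})$ is relatively compact for vague convergence. Let $\mu$ be a limit point; its masses on unit intervals are again bounded. Set
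\[
\kappa(w):=\E[(w-\xi)_+]-w_+ .
\]
Since $\xi$ is centred, $\kappa(w)=\E[(\xi-w)_+]$ for $w\ge0$, while $\kappa(w)=\E[(-\xi-|w|)_+]$ for $w\le0$. Therefore $\kappa$ is continuous, $0\le\kappa(w)\le Ce^{-|w|}$, and $\int_\R\kappa(w)\,\dd w=\sigma^2/2$.

Fix $t\in\R$, take $a=t+\log k_n$, and write $z=k_ne^s$. The numbers $\he_z[(s-t+\eta)_+]$ and $\E[(s-t-\xi)_+]$ differ by at most $\he_z|\zeta|$, and both lie in $[0,Ce^{s-t}]$. Thus
\begin{equation}\label{error}
|\Delta f_a(z)-\kappa(s-t)|\le C\min\{k_n^{-1/2}e^{-s/2},\,e^{s-t}\}.
\end{equation}
By \eqref{bounded}, the integral of the right-hand side against $\mu_{n,i_n}(\dd s)$ is at most $C\sum_{l\in\Z}\min\{k_n^{-1/2}e^{-l/2},e^{l-t}\}$, which tends to $0$. For large $n$, equality holds in \eqref{tanaka}. Hence $\int\kappa(s-t)\,\mu_{n,i_n}(\dd s)\to1$. By \eqref{bounded} and the exponential decay of $\kappa$, we may pass to the limit:
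\begin{equation}\label{convolution}
\int_\R\kappa(s-t)\,\mu(\dd s)=1\qquad\text{for all }t\in\R .
\end{equation}

\medskip\noindent\textbf{Step 3: identification of the limit.}
Let $\phi$ be a $C^2$ function with compact support. Then $\Phi(r):=\int\phi(s+r)\,\mu(\dd s)$ is bounded and continuous. From $\int(w-t)_+\phi''(t)\,\dd t=\phi(w)$ we get
\[
\int_\R\kappa(s-t)\,\phi''(t+r)\,\dd t=\E[\phi(s+r-\xi)]-\phi(s+r).
\]
Integrating \eqref{convolution} against $\phi''(t+r)\,\dd t$ therefore gives $\E[\Phi(r-\xi)]-\Phi(r)=\int\phi''=0$. By Fact~\ref{CD}, the measure $\mu$ is $d$-periodic if the potential has span $d$, and is invariant under all translations if the potential is not arithmetic.

In the latter case $\mu$ is a multiple of Lebesgue measure, and \eqref{convolution} shows that the multiple is $2/\sigma^2$. So $\mu_{n,i_n}(\dd s)\to2\sigma^{-2}\dd s$ vaguely. The limit has no atom at $0$, and \eqref{bounded} controls the tail of the integral defining $\lambda_n$. Hence $\lambda_n(i_n)\to2/\sigma^2$.\qed

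\section{Proof of Proposition \ref{second}}\label{secsecond}

Write $M_n(z):=\e_z[Y_n]$, which vanishes for $z=0$ and for $z>n$. Since $t(1+\log(1/t))\le Ct^{3/4}$ on $(0,1]$, Proposition~\ref{first} gives
\begin{equation}\label{power}
M_n(z)\le C(z/n)^{3/4}\qquad\text{for all }z\ge0 .
\end{equation}
Let $Y_n^v$ be the variable $Y_n$ computed in the marked subtree rooted at $v$, and let $\chi_u:=\frac{k_n}n\ind{L_u\ge k_n}$. Sorting pairs of vertices by their last common ancestor $u$, we find
\[
Y_n^2=\sum_{u\in\T_n}\Big(\chi_u^2+2\chi_u\sum_{v}Y_n^v+\sum_{v\ne v'}Y_n^vY_n^{v'}\Big),
\]
where $v,v'$ run over the children of $u$. Condition the term of $u$ on $\G_{|u|+1}$. By Lemma~\ref{tree}(i),
\[
\e_i[Y_n^2]\le\e_i\Big[\sum_{u\in\T_n}\Big(\chi_u+\sum_vM_n(L_v)\Big)^2\Big].
\]
For $u\in\T_n$ we have $\chi_u\le L_u/n\le(L_u/n)^{3/4}$. By \eqref{power} and the inequality $t^{3/4}\le1+t$,
\[
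\chi_u+\sum_vM_n(L_v)\le C\Big(\frac{L_u}n\Big)^{3/4}\Big(1+N_u+\frac1{L_u}\sum_vL_v\Big).
\]
Given $\G_{|u|}$, the last factor has second moment at most $C$, by \eqref{moments} and \eqref{square}. Lemmas~\ref{mto} and~\ref{overshoot} now give
\[
\e_i[Y_n^2]\le C\,\e_i\Big[\sum_{u\in\T_n}\Big(\frac{L_u}n\Big)^{3/2}\Big]=C\,\frac in\,\he_i\Big[\sum_{j<T}\sqrt{Z_j/n}\Big]\le C\,\frac in ,
\]
as claimed.\qed

\section{Proof of Theorem \ref{main}}\label{secmain}

In this section $L_x=\overline L_x(\tau_n)$. Fix $m\ge1$ and $\varepsilon\in(0,1)$, and put $W_{m,n}:=\frac1n\sum_{|u|=m}L_u$. By Lemma~\ref{tree}(iii), $W_{m,n}\to W_m$ a.s.\ as $n\to\infty$.

The maximal inequality for the non-negative martingale $(W_{j,n})_{j\ge m}$ gives
\[
\p\big(L_x>n\text{ for some }x\text{ with }|x|\ge m\,\big|\,\G_m\big)\le W_{m,n}.
\]
Outside this event, no subtree of generation $m$ is cut, so that
\[
0\le\frac{k_n}nR^{\geqslant k_n}(\tau_n)-\sum_{|u|=m}Y_n^u\le\frac{k_n}n\,\#\{x\in\T:|x|<m\}.
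\]
The right-hand side tends to $0$ a.s. Next, by Lemma~\ref{tree}(i), Proposition~\ref{second} and Chebyshev's inequality,
\[
\p\Big(\Big|\sum_{|u|=m}\big(Y_n^u-M_n(L_u)\big)\Big|>\varepsilon\,\Big|\,\G_m\Big)\le C\varepsilon^{-2}W_{m,n}.
\]
Together, these three bounds give
\begin{equation}\label{concentration}
\limsup_{n\to\infty}\p\Big(\Big|\frac{k_n}nR^{\geqslant k_n}(\tau_n)-\sum_{|u|=m}M_n(L_u)\Big|>2\varepsilon\Big)\le\E\big[1\wedge C\varepsilon^{-2}W_m\big].
\end{equation}

On the event $\{W_m<1\}$, every $u$ of generation $m$ has $V(u)>0$. Hence $1\le L_u\le n$ for large $n$, and $L_u/k_n\to\infty$. Set $\lambda_n(i):=0$ for $i\notin[1,n]$. By Proposition~\ref{first}, almost surely on this event,
\[
\limsup_{n\to\infty}\Big|\sum_{|u|=m}M_n(L_u)-\sum_{|u|=m}V(u)e^{-V(u)}\lambda_n(L_u)\Big|\le CW_m .
\]
Since $W_m\to0$ a.s., we deduce from \eqref{concentration} that
\begin{equation}\label{approx}
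\lim_{m\to\infty}\limsup_{n\to\infty}\p\Big(\Big|\frac{k_n}nR^{\geqslant k_n}(\tau_n)-\sum_{|u|=m}V(u)e^{-V(u)}\lambda_n(L_u)\Big|>3\varepsilon\Big)=0 .
\end{equation}
This holds whether or not the potential is arithmetic. If it is not, Proposition~\ref{first} shows that the sum in \eqref{approx} converges to $2\sigma^{-2}D_m$ as $n\to\infty$, a.s.\ on $\{W_m<1\}$. As $D_m\to D_\infty$ and $\P(W_m<1)\to1$, the convergence in the theorem holds in $\p$-probability. It therefore holds in $\p^*$-probability.\qed

\appendix
\section{Appendix}

\subsection{Failure of convergence for arithmetic potentials}\label{A1}

Arithmetic potentials can satisfy all the assumptions written in \cite{Che20}. For example, let $\cosh d=2$, and take the binary tree with i.i.d.\ increments of $V$ equal to $\pm d$ with probabilities $e^{\pm d}/4$.

\begin{prop}\label{lattice}
Assume \eqref{boundary} and \eqref{moments}, and that the potential has span $d>0$. Then there is no $\theta\in(0,1)$ for which $n^{\theta-1}R^{\geqslant n^\theta}(\tau_n)$ converges in $\p^*$-probability to a finite limit.
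\end{prop}

The reason is that $\log Z$ stays close to a lattice until $Z$ first becomes small. This creates atoms in the limit of the Green measure.

\begin{lem}\label{atoms}
In this setting, take $k_n=n^\theta$ and $\beta\in\R$. Let $n\to\infty$ along a sequence for which $\log(n/k_n)\to\beta$ modulo $d$, and suppose that $\log(n/i_n)$ tends to a positive element of $d\Z$. Then every vague limit point $\mu$ of $\mu_{n,i_n}$ satisfies $\mu(\{\beta\})\ge c\,\theta$, and $\mu(\dd s)\le C\,\dd s$ outside $\beta+d\Z$.
\end{lem}

\begin{proof}
Write $i=i_n$ and $h=h_n(i)$; note that $h$ stays bounded away from $0$ and $\infty$. Let $\ell:=(\log n)^3$ and $T':=\inf\{j:Z_j\notin[\ell,n]\}$. Split $\mu_{n,i}=\mu_n'+\mu_n''$ according to whether $j<T'$ or $T'\le j<T$. Along a subsequence, the two parts converge vaguely to measures $\mu'$ and $\mu''$ with sum $\mu$.

Write the steps of the chain as $\log(Z_j/Z_{j-1})=-\xi_j+\zeta_j$, as in Lemma~\ref{step}. By that lemma and \eqref{bounded},
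\begin{equation}\label{zeta}
\he_i\Big[\sum_{j=1}^{T'}|\zeta_j|\Big]\le C\,\he_i\Big[\sum_{j<T'}Z_j^{-1/2}\Big]\le Ch\,\ell^{-1/2}=o(1/\log n).
\end{equation}

\smallskip\noindent\textbf{The measure $\mu'$ is carried by $\beta+d\Z$.}
Fix $\varepsilon>0$, and call a time $j<T'$ bad if $\log(Z_j/k_n)$ is at distance more than $\varepsilon$ from $\beta+d\Z$. Since $\xi_j\in d\Z$, \eqref{zeta} shows that a bad time exists with probability $o(1/\log n)$. By \eqref{bounded}, from any starting point, $\log Z$ spends a mean time at most $C\log n$ in a unit interval before $T$. Apply the Markov property at the first bad time. It shows that bad times contribute $o(1)$ to the $\mu_n'$-mass of any unit interval.

\smallskip\noindent\textbf{The atom.}
Let $p:=\hp_i(T'<T)$. By Wald's identity and \eqref{zeta}, $\he_i[\log(Z_{T'}/i)]\to0$. Moreover,
\[
h=\he_i[\log(Z_{T'}/i)]+\he_i[h_n(Z_{T'});\,T'<T],
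\]
and $h_n(z)\sim\log n$ uniformly in $z<\ell$. Hence $p\sim h/\log n$. With $a=\theta\log n$, Dynkin's formula at $T'$ gives, for large $n$,
\[
\he_i\Big[\sum_{j<T'}\Delta f_a(Z_j)\Big]=\he_i[\log(Z_{T'}/i)]+\he_i[(a-\log Z_{T'})_+]=(\theta+o(1))\,h .
\]
By \eqref{error}, it follows that $\int\kappa\,\dd\mu'=\theta$. We saw in Section~\ref{secfirst} that $\mu$ is $d$-periodic. Since $\mu'\le\mu$, we obtain $\theta\le\mu(\{\beta\})\sum_{l\in\Z}\kappa(\beta+ld)\le C\mu(\{\beta\})$.

\smallskip\noindent\textbf{The measure $\mu''$ has a bounded density.}
Let $U:=T\wedge\inf\{j:Z_j=1\}$, and for $z<\ell$ let $g:=\he_z[\log Z_U]<\infty$. The proof of \eqref{bounded}, with $U$ in place of $T$, shows that under $\hp_z$ the mean time spent by $\log Z$ in a unit interval before $U$ is at most $Cg$. Also, the mean number of visits to a state $w$ before $U$ is at most $1/\hp_w(Z_1=1)$. Dynkin's formula and Lemma~\ref{step} thus give, for every $K\ge1$ and some finite $C_K$,
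\[
g\le\log z+C\,\he_z\Big[\sum_{j<U}Z_j^{-1/2}\Big]\le\log\ell+C_K+CK^{-1/2}g .
\]
Taking $K$ large, we get $g=O(\log\ell)$ uniformly in $z<\ell$. Let $G(z):=\he_1[\#\{j<T:Z_j=z\}]$. Apply the Markov property at $T'$ and at the first visit to $1$. For every bounded open interval $I$, this gives
\begin{equation}\label{remainder}
\mu_n''(I)\le\frac ph\Big(O(\log\ell)+\sum_{z:\,\log(z/k_n)\in I}G(z)\Big).
\end{equation}

By Lemma~\ref{mto}, $G(z)/z=\e_1[\#\{x\in\T_n:L_x=z\}]$. This is non-increasing in $z\ge1$. Indeed, fix the environment and $x\ne\rho$, and cut the excursion after each step from $x^*$ to $x$. If $L_x=z+1$, this produces an initial piece, $z$ loops and a final piece. Erasing the first loop leaves an excursion with $L_x=z$ and no larger local times, and the possible loops have total probability at most $1$.

Consequently $zG(z)\le4\sum_{z/2\le w\le z}G(w)\le C\log n$, by \eqref{bounded}. Since $p/h\sim1/\log n$, \eqref{remainder} yields $\mu''(I)\le C|I|$.
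\end{proof}

\begin{proof}[Proof of Proposition \ref{lattice}]
Suppose that there is a finite limit $R_\infty$. Let $k_n=n^\theta$ and $R_n:=R^{\geqslant k_n}(\tau_n)$. For $b>0$, let $B_n(b):=R_n-R^{\geqslant e^bk_n}(\tau_n)$. Apply \eqref{approx} with the thresholds $k_n$ and $e^bk_n$. This shows that \eqref{approx} remains true with $B_n(b)$ in place of $R_n$ and $\int_{[0,b)}e^{-s}\mu_{n,i}(\dd s)$ in place of $\lambda_n(i)$.

Take $\varepsilon>0$ and $b:=3\varepsilon/(1-\theta)$, with $\varepsilon$ so small that $b+\varepsilon<d$. For integers $l\to\infty$, set $n_\pm:=\lfloor\exp((ld\pm\varepsilon)/(1-\theta))\rfloor$. Lemma~\ref{atoms} with $\beta=\pm\varepsilon$ gives
\[
e^{-ld}B_{n_+}(2\varepsilon)\ge c\,\theta D_\infty-o(1),\qquad e^{-ld}B_{n_-}(b)\le Cb\,D_\infty+o(1),
\]
where the terms $o(1)$ tend to $0$ in probability. For large $l$ we have $n_+\ge n_-$ and $e^{2\varepsilon}k_{n_+}\le e^bk_{n_-}$. The heavy range increases with time and decreases with the threshold, so
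\[
R_{n_+}-B_{n_+}(2\varepsilon)\ge R_{n_-}-B_{n_-}(b).
\]
Divide by $e^{ld}$ and let $l\to\infty$. We obtain $(e^\varepsilon-e^{-\varepsilon})R_\infty\ge(c\,\theta-Cb)D_\infty$, $\p^*$-a.s. Letting $\varepsilon\to0$ contradicts $D_\infty>0$.
\end{proof}

\subsection{Evaluation of the constant in \texorpdfstring{\cite{Che20}}{[Che20]}}\label{A2}

Let $S$ be the random walk started at $0$ with steps distributed as $\xi$. Let $\underline S$ and $\overline S$ be its running minimum and maximum, and put
\[
c_+:=\lim_{m\to\infty}\sqrt m\,\P(\underline S_m\ge0),\qquad c_-:=\lim_{m\to\infty}\sqrt m\,\P(\overline S_m\le0).
\]
By \cite[Lemma 2.1]{AS14} and the renewal theorem, $c_\pm=\sqrt{2/(\pi\sigma^2)}\,\gamma_\pm$. Here $\gamma_+$ is the mean absolute height of the first strict descending ladder point, and $\gamma_-$ is that of the first strict ascending one. With this identity, the formulas of \cite[Section 1.1]{Che20} read $\Lambda=\Lambda_0+\Lambda_1$, where
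\[
\Lambda_0(\theta)=\frac{\sqrt2}{\sqrt\pi\,\sigma^2}\int_0^\infty\mathcal C_0\Big(\frac{\theta}{\sqrt t},\frac{1-\theta}{\sqrt t}\Big)\frac{\dd t}t,\qquad
\Lambda_1(\theta)=\frac{c_-}{c_+}\,\Lambda_0(1-\theta)\int_0^\infty\mathcal C_{\frac1{\sqrt t},\frac1{\sqrt t}}\,\frac{\dd t}t .
\]
We recall the two integrands as we evaluate them.

\medskip\noindent\textbf{The first integral.}
Let $\mathsf R$ be a three-dimensional Bessel process started at $0$. Then
\[
\mathcal C_0(a,b)=\frac b\sigma\,e^{-b^2/(2\sigma^2)}\,\P\Big(\max_{[0,1]}\mathsf R\le\frac{a+b}\sigma\,\Big|\,\mathsf R_1=\frac b\sigma\Big).
\]
The density of $\mathsf R_t$ is $p_t(y)=\sqrt{2/\pi}\,y^2t^{-3/2}e^{-y^2/(2t)}$. With $y=1-\theta$, scaling gives
\[
\Lambda_0(\theta)=\frac1{\sigma^2y}\int_0^\infty p_t(y)\,\P\Big(\max_{[0,t]}\mathsf R\le1\,\Big|\,\mathsf R_t=y\Big)\dd t .
\]
The integral is the mean occupation density at $y$ of $\mathsf R$ killed at $1$. By the formula for the Green function of the unit ball of $\R^3$, it equals $4\pi y^2\cdot\frac1{2\pi}(\frac1y-1)=2y(1-y)$. Hence $\Lambda_0(\theta)=2\theta/\sigma^2$.

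\medskip\noindent\textbf{The second integral.}
Put
\[
\pi_m(r):=\P\Big(\underline S_m\ge0,\ S_m>\overline S_{m-1},\ S_m\ge r,\ \max_{j\le m}(\overline S_j-S_j)\le r\Big).
\]
We use two results of \cite{AC18}, in the form recalled in \cite[Appendix A.2]{Che20}. First, $m\,\pi_m(r)\to\mathcal C_{a,a}$ when $m\to\infty$ and $r/\sqrt m\to a>0$. Second, $\pi_m(r)\le C\min\{r^{-1}m^{-1/2},\,m^{-1}e^{-cm/r^2}\}$ for large $r$. By dominated convergence, the integral in $\Lambda_1$ equals $\lim_{r\to\infty}\sum_m\pi_m(r)$.

Let $q_+(r)$ be the probability that $S$ enters $[r,\infty)$ before $(-\infty,0)$. Let $q_-(r)$ be the probability that it enters $(-\infty,-r)$ before $(0,\infty)$. The sum $\sum_m\pi_m(r)$ is the mean number of times at which the event in $\pi_m(r)$ occurs. There is a first such time with probability $q_+(r)$. Each such time is followed by another with probability $1-q_-(r)$. Hence $\sum_m\pi_m(r)=q_+(r)/q_-(r)$.

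Optional stopping gives $r\,q_\pm(r)\to\gamma_\pm$, because the overshoots of $S$ are bounded in $L^2$ and $q_\pm(r)\to0$. So the integral equals $\gamma_+/\gamma_-=c_+/c_-$, and $\Lambda_1(\theta)=\Lambda_0(1-\theta)$. Altogether,
\[
\Lambda(\theta)=\frac{2\theta}{\sigma^2}+\frac{2(1-\theta)}{\sigma^2}=\frac2{\sigma^2}.
\]

\end{document}
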